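\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\shc}{shc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\def\<{\langle}
\def\>{\rangle}
\begin{document}

\title{Complete minimal submanifolds with nullity\\ in spheres: the optimal
growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
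\maketitle

\begin{abstract}
Dajczer, Kasioumis, Savas-Halilaj and Vlachos proved that a complete
three-dimensional minimal submanifold of a sphere with positive index of
relative nullity is locally generated by a $1$-isotropic surface, provided
that it satisfies the Omori-Yau maximum principle. We show that in no
codimension can this hypothesis be dropped, or even weakened to stochastic
completeness. We also determine exactly which growth bounds can replace it.
For a nondecreasing function $G$, the bound $G(r)$ on the second fundamental
form suffices if and only if $\int^\infty dr/G=\infty$, and the bound
$e^{G(r)}$ on the volume of balls suffices if and only if
$\int^\infty r\,dr/G=\infty$. The same construction yields complete
noncylindrical minimal submanifolds with nullity in Euclidean space, which
solves a problem posed by the same authors.
\end{abstract}

Let $f\colon M^m\to\Sf^n$, $m\geq3$, be a minimal isometric immersion of a
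complete connected Riemannian manifold whose index of relative nullity
satisfies $\nu\geq m-2$ everywhere. Dajczer, Kasioumis, Savas-Halilaj and
Vlachos \cite{dksv} deduced from a result of Ferus that $m=3$ if $f$ is not
totally geodesic. Assuming the Omori-Yau maximum principle on $M^3$, they then
proved that on an open dense subset $f$ is locally given by the map
\begin{equation}\label{psi}
\psi_g\colon T^1L\to\Sf^n,\qquad \psi_g(x,\xi)=g_*\xi,
\end{equation}
on the unit tangent bundle of a \emph{$1$-isotropic} surface
$g\colon L^2\to\R^{n+1}$, that is, a minimal surface with circular ellipses of
curvature. Hypersurfaces had been treated earlier, in \cite{ra} when compact
and in \cite{hsv,sh} under a bound on the curvature. The result is a global
one, since the local examples described by Dajczer and Florit \cite{df} come
from a much larger class of surfaces.

The purpose of this paper is to find out how much control at infinity this
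rigidity really requires. As far as we know, the theorem in \cite{dksv} has
remained the most general one, and it was open whether completeness alone is
enough.
\medskip

We begin by putting the conclusion in global form. Throughout, $\<\,,\>$ is
extended complex bilinearly and $|\cdot|$ is the Hermitian norm. A
\emph{null curve} is a holomorphic immersion $\Gamma\colon L^2\to\mathbb{CP}^n$
whose local holomorphic lifts $\gamma$ satisfy
$\<\gamma,\gamma\>=\<\gamma',\gamma'\>=0$. It determines a circle bundle and a
minimal immersion
$$
M_\Gamma=\{(x,Z):Z\in\Gamma(x),\ |Z|^2=2\},\qquad
\psi_\Gamma\colon M_\Gamma\to\Sf^n,\quad\psi_\Gamma(x,Z)=\re Z.
$$
Such immersions were studied by Kimura \cite{ki}. We say that
$f\colon M^3\to\Sf^n$ is of \emph{Hopf type} if there is a complete null curve
$\Gamma$ such that $M^3$ and $M_\Gamma$ have a common universal Riemannian
cover on which $f$ and $\psi_\Gamma$ agree. For instance, a totally geodesic
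$\Sf^3$ corresponds to a line.

We write $r$ for the distance to a fixed point, $V(r)$ for the volume of the
ball of radius $r$ around it, and $\alpha_f$ for the second fundamental form.

\begin{theorem}\label{rigid}
Let $f\colon M^3\to\Sf^n$ be a minimal isometric immersion of a complete
manifold with $\nu\geq1$. Suppose that
\begin{equation}\label{vol}
\int_1^\infty\frac{r\,dr}{\log(2+V(r))}=\infty
\end{equation}
or that the Omori-Yau maximum principle holds. Then $f$ is of Hopf type. In
particular, near every point of $M^3$ it is parametrized by \eqref{psi} with
$g$ a $1$-isotropic surface.
\end{theorem}

The Omori-Yau principle asks that every $\varphi\in C^2(M)$ bounded from above
have a maximizing sequence along which $\|\nabla\varphi\|\to0$ and
$\limsup\Delta\varphi\leq0$. Omitting the condition on the gradient gives the
\emph{weak maximum principle}, which is equivalent to stochastic completeness
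\cite{prs}. When $\log V(r)=O(r^2)$, the argument of \cite{dksv} can be
combined with the a priori estimates in \cite{prs2}. Our proof is different.
Condition \eqref{vol} is Grigor'yan's test for stochastic completeness, and we
apply it to a suitably weighted measure on $M^3$. Our main result shows that
stochastic completeness of $M^3$ itself would not be enough.

In what follows $\Di\subset\C$ is the unit disk and
$G\colon[0,\infty)\to(0,\infty)$ is any continuous nondecreasing function.

\begin{theorem}\label{main}
Let $n\geq4$ and suppose that $\int_0^\infty dr/G(r)<\infty$. Then there is a
substantial minimal immersion $f\colon M^3=\Di\times\Sf^1\to\Sf^n$ with
$\nu\geq1$ such that:
\begin{itemize}
\item[(i)] The induced metric is complete and stochastically complete.
\item[(ii)] $\|\alpha_f\|=o(G(r))$ as $r\to\infty$.
\item[(iii)] On no open subset is $f$ parametrized by \eqref{psi} with $g$ a
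$1$-isotropic surface.
\end{itemize}
\end{theorem}

The two theorems leave no gap between them.

\begin{corollary}\label{sharp}
Fix $n\geq4$ and consider the complete minimal submanifolds
$f\colon M^3\to\Sf^n$ with $\nu\geq1$.
\begin{itemize}
\item[(a)] All those with $\|\alpha_f\|\leq G(r)$ outside a compact set are of
Hopf type if and only if $\int_0^\infty dr/G(r)=\infty$.
\item[(b)] All those with $\log V(r)\leq G(r)$ for large $r$ are of Hopf type
if and only if $\int_0^\infty r\,dr/G(r)=\infty$.
\end{itemize}
\end{corollary}

In Euclidean space the Omori-Yau principle forces the submanifold to be a
cylinder \cite{euc}, and the existence of a complete noncylindrical minimal
$f\colon M^3\to\R^n$ with $\nu\geq1$ is stated there as an open problem. Our
construction settles it.

\begin{theorem}\label{euclid}
For $n$ and $G$ as in Theorem \ref{main}, there is a substantial minimal
immersion $f\colon\Di\times\R\to\R^n$ with $\nu\geq1$ that satisfies (i) and
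(ii) and is not part of a cylinder on any open subset.
\end{theorem}

For $n=4$ we obtain complete minimal hypersurfaces of $\Sf^4$ and $\R^4$ with
vanishing Gauss-Kronecker curvature. We do not claim that the examples are
embedded or free of totally geodesic points.

The examples arise by perturbing the Weierstrass data of a complete minimal
disk in $\R^{n-1}$ whose metric has prescribed growth. These data come from a
theorem of Abakumov and Doubtsov \cite{ad}, which extends a lacunary series
construction of Ramey and Ullrich \cite{ru}. The use of rapidly oscillating
holomorphic functions to obtain complete disks is classical; see Jones
\cite{jo} and Brito \cite{br}. For a related problem on minimal surfaces in
$\Sf^3$ see the recent preprint \cite{cc}, which is not used here.

\section{The relative nullity foliation}

This section collects the facts from \cite{dksv} that we need.
\medskip

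Let $f\colon M^3\to\Sf^n$ be a minimal isometric immersion of a complete
manifold, with $\nu\geq1$ and not totally geodesic. Then $f$ is real analytic,
and its totally geodesic points form a closed real analytic set $\A$ of
dimension at most one \cite[Section 4]{dksv}. Hence $\A$ has zero capacity and
$M_0=M^3\smallsetminus\A$ is connected.

On $M_0$ the kernel $\D$ of $\alpha_f$ is a line bundle whose leaves are
complete geodesics. For a local unit section $e$ of $\D$, the \emph{splitting
tensor} is the endomorphism $\Ce X=-\nabla_Xe$ of $\D^\perp$. The following is
\cite[Lemma 8]{dksv} together with the equations in its proof.

\begin{lemma}\label{split}
Let $e_1,e_2$ be a local orthonormal frame of $\D^\perp$ and $J$ the rotation
with $Je_1=e_2$. Then $\Ce=vI-uJ$, where $w=v+iu$ is a harmonic function with
\begin{equation}\label{ric}
e(w)=1+w^2\quad\text{and}\quad e_2(w)=-ie_1(w).
\end{equation}
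\end{lemma}

Real solutions of $w'=1+w^2$ blow up in finite time, so $u$ has no zeros. We
choose $J$ so that $u>0$. Reversing $e$ then changes the sign of $v$ and
preserves $u$. Thus $u$, $v^2$ and the vector field $ve$ are defined on all of
$M_0$.

\section{Growth spaces on the disk}

Here we set up the linear theory used to construct the examples.
\medskip

Put $\delta=1-|z|^2$ and $s=-\log\delta$. Fix $\ep\in C^1[0,\infty)$ with
\begin{equation}\label{eps}
0<\ep\leq1\quad\text{and}\quad|\ep'|\leq\ep/4,
\end{equation}
and define radial functions on $\Di$ by
$$
W=\ep(s)/\delta\quad\text{and}\quad\ell=\int_0^s\ep(y)^2dy.
$$
For a positive continuous function $P$ on $\Di$, let $\Bo(P)$ be the Banach
space of continuous scalar, vector or matrix valued functions $h$ with
$\|h\|=\sup|h|/P<\infty$, and let $\Ho(P)$ be the closed subspace of the
holomorphic ones. The letter $C$ denotes positive constants, and $\asymp$
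means that the quotient lies between two of them.

We use the standard weighted Cauchy transform
$$
Th(z)=\frac1\pi\int_\Di
\frac{\delta(\zeta)^2\,h(\zeta)}{(z-\zeta)(1-\bar\zeta z)^2}\,dA(\zeta).
$$

\begin{lemma}\label{T}
If $P$ is one of $W^{1/2}$, $W$ and $\ep W$, then
$T\colon\Bo(P/\delta)\to\Bo(P)$ is bounded and $(Th)_{\bar z}=h$ in the sense
of distributions.
\end{lemma}

\begin{proof}
By \eqref{eps} we have $1/4\leq d\log P/ds\leq3/2$. Hence
$P(\zeta)/P(z)\leq x^{1/4}+x^{3/2}$ with $x=\delta(z)/\delta(\zeta)$, and it is
enough to estimate the absolute value of the kernel against the weights
$\delta^{-b}$, $0<b<2$. The substitution $\xi=(z-\zeta)/(1-\bar z\zeta)$ gives
$$
\int_\Di\frac{\delta(\zeta)^{1-b}\,dA(\zeta)}{|z-\zeta||1-\bar\zeta z|^2}
=\delta(z)^{-b}\int_\Di
\frac{\delta(\xi)^{1-b}\,dA(\xi)}{|\xi||1-\bar z\xi|^{3-2b}}.
$$
The last integral is bounded in $z$, because $1/|\xi|$ is integrable and
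$\int_\Di\delta(\xi)^a|1-\bar z\xi|^{-d}dA$ is bounded whenever $a>-1$ and
$d<a+2$; see \cite[Theorem 1.7]{hkz}. Locally $Th$ is the sum of a holomorphic
function and the usual Cauchy transform of a cutoff of $h$. So it is continuous
and $(Th)_{\bar z}=h$.
\end{proof}

The next lemma uses a known modification of the Green kernel; cf.\ \cite{an}.
What matters for us is the lower bound.

\begin{lemma}\label{K}
There is a linear map $K$ from the real functions in $\Bo(W^2)$ to the real
functions in $C^1(\Di)$ with $(Kh)_z=Th$ and $|Kh|\leq(\ell+2)\|h\|$. Moreover,
$$
W^2/R\leq h\leq RW^2\quad\text{implies}\quad Kh\geq\frac{\ell-1}{2R}-R.
$$
\end{lemma}

\begin{proof}
With $\xi$ as above, put $Kh=\frac1\pi\int_\Di(N_1+N_2)h(\zeta)\,dA(\zeta)$
where
$$
N_1=\log|\xi|^2+1-|\xi|^2\leq0\quad\text{and}\quad
N_2=\frac{|z|^2\delta(\zeta)^2}{|1-\bar\zeta z|^2}\geq0.
$$
Since $W^2\leq\delta^{-2}$ and $\delta^{-2}dA$ is M\"obius invariant,
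$$
\frac1\pi\int_\Di|N_1|W^2dA\leq\int_0^1\frac{x-1-\log x}{(1-x)^2}\,dx=1.
$$
In polar coordinates with $|\zeta|^2=1-e^{-y}$ we find
$$
\frac1\pi\int_\Di N_2W^2dA=\int_0^\infty\frac{|z|^2\ep(y)^2}{e^{y-s}+|z|^2}\,dy.
$$
This is at most $\ell+1$. It is at least $|z|^2\ell/2\geq(\ell-1)/2$, because
$\delta\ell\leq se^{-s}\leq1$. Both estimates follow. Finally,
$$
N_1+N_2=\log|\xi|^2+\delta(\zeta)\re\frac{1+\bar\zeta z}{1-\bar\zeta z},
\qquad
(N_1+N_2)_z=\frac{\delta(\zeta)^2}{(z-\zeta)(1-\bar\zeta z)^2}.
$$
By Fubini's theorem $(Kh)_z=Th$ as distributions. The right side is continuous
by Lemma \ref{T}, as $W^2=\ep W/\delta$.
\end{proof}

Abakumov and Doubtsov \cite{ad} proved the following; see also \cite{gpr}. If
$P\colon[0,1)\to(0,\infty)$ is continuous, nondecreasing, unbounded and
satisfies $P(1-x/2)\leq CP(1-x)$ for $0<x\leq1$, then there are holomorphic
functions $a_1,a_2$ on $\Di$ with $|a_1(z)|+|a_2(z)|\asymp P(|z|)$.

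\begin{lemma}\label{q0}
For $n\geq4$ there is a holomorphic map $q_0\colon\Di\to\C^{n-1}$ with
$\<q_0,q_0\>=0$ and $|q_0|\asymp W$ whose components are linearly independent
over $\R$. Moreover, there is a bounded linear map
$S\colon\Ho(W^2)\to\Ho(W)$, from scalar to $\C^{n-1}$-valued functions, with
$\<q_0,Sh\>=h$.
\end{lemma}

\begin{proof}
The result just quoted applies to $W^{1/2}$ and gives $a=(a_1,a_2)$ with
$|a|^2\asymp W$. After a constant unitary transformation,
$a_2(0)=0\neq a_1(0)$. We have $a_2\not\equiv0$, since otherwise $1/a_1$ would
be holomorphic and tend to zero at the boundary. Let
$\beta=(\sqrt{1-\<b,b\>},b)$ with $b=(z,\dots,z^{n-4})/n$, and $\beta=1$ if
$n=4$. Then $\beta$ is bounded and $\<\beta,\beta\>=1$, so
$$
q_0=\big(a_1^2-a_2^2,\ i(a_1^2+a_2^2),\ 2a_1a_2\beta\big)
$$
is null and $|q_0|\asymp W$. In a real linear relation among its components,
evaluation at $z=0$ shows that the first two coefficients vanish. So do the
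others, as the components of $\beta$ are linearly independent.

To construct $S$ we apply the Koszul division argument (cf.\ \cite{ho}) twice.
Set $\varkappa=\overline{(a_1a_2'-a_2a_1')}/|a|^4$. Then
$$
(\bar a_1/|a|^2)_{\bar z}=-a_2\varkappa,\qquad
(\bar a_2/|a|^2)_{\bar z}=a_1\varkappa,
$$
and $|\varkappa|\leq C/(\delta W)$ by the Cauchy estimates. By Lemma \ref{T},
$$
D_1h=\frac{\bar a_1h}{|a|^2}+a_2T(\varkappa h)\quad\text{and}\quad
D_2h=\frac{\bar a_2h}{|a|^2}-a_1T(\varkappa h)
$$
define bounded operators $\Ho(W^2)\to\Ho(W^{3/2})$ and
$\Ho(W^{3/2})\to\Ho(W)$. They satisfy $a_1D_1h+a_2D_2h=h$. Hence we may take
$$
Sh=\tfrac12\big(D_1^2h-D_2^2h,\ -i(D_1^2h+D_2^2h),\
(D_1D_2h+D_2D_1h)\beta\big).\qedhere
$$
\end{proof}

\begin{lemma}\label{Q}
There is a Lipschitz map $B\mapsto Q(B)\in\Bo(W)$, defined for
$\mathfrak{so}(n-1,\C)$-valued $B$ near zero in $\Bo(1/\delta)$, such that
$Q(0)=q_0$ and $Q=Q(B)$ satisfies
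$$
Q_{\bar z}+\bar BQ=0\quad\text{and}\quad\<Q,Q\>=0.
$$
\end{lemma}

\begin{proof}
The operator $Q\mapsto T(\bar BQ)$ on $\Bo(W)$ has norm at most $C\|B\|$. Thus,
for small $B$ and any $h\in\Ho(W^2)$, the equation
$$
Q+T(\bar BQ)=q_0+Sh
$$
has a unique solution in $\Bo(W)$. It depends smoothly on $(B,h)$ and satisfies
$Q_{\bar z}+\bar BQ=0$. Since $\bar B$ is skew-symmetric, $\<Q,Q\>$ is
holomorphic. So $(B,h)\mapsto\<Q,Q\>$ is a smooth map of real Banach spaces
with values in $\Ho(W^2)$. It vanishes at $(0,0)$, where its partial derivative
in $h$ is $h\mapsto2\<q_0,Sh\>=2h$. The implicit function theorem concludes
the proof.
\end{proof}

\section{The local case}

We now describe two families of minimal submanifolds with $\nu\geq1$, which
are told apart by their splitting tensors. The first one is known
\cite{df,ki}.

\begin{proposition}\label{hopf}
For a null curve $\Gamma$, the map $\psi_\Gamma$ is a minimal immersion, the
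fibers of $M_\Gamma$ are tangent to the relative nullity, and their splitting
tensor satisfies $\Ce^2+I=0$. Locally, these immersions are the same as the
regular maps \eqref{psi} with $g$ a $1$-isotropic surface.
\end{proposition}

\begin{proof}
For a local holomorphic lift $\gamma$, write $Z=\sqrt2e^{it}\gamma/|\gamma|$
and $Y=\gamma'-\<\gamma',\bar\gamma\>\gamma/|\gamma|^2$. The vector $Y$ is null
and orthogonal to $\gamma$ and $\bar\gamma$, and
$$
dZ=iZ\omega+\sqrt2e^{it}|\gamma|^{-1}Ydz,\qquad
\omega=dt+|\gamma|^{-2}\im(\<\gamma',\bar\gamma\>dz).
$$
Hence $\psi=\re Z$ induces the metric $\omega^2+|Y|^2|\gamma|^{-2}|dz|^2$, which
is nondegenerate exactly where $[\gamma]$ is an immersion. The lift $X$ of
$\partial_z$ with $\omega(X)=0$ satisfies $X\psi=e^{it}Y/(\sqrt2|\gamma|)$.
From $\psi_{tt}=-\psi$ and $X\psi_t=iX\psi$ we see that $\partial_t$ lies in the
relative nullity and $\Ce X=-iX$. Minimality follows from
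$Y_{\bar z}\in\C\gamma$.

A conformal minimal immersion $g$ is $1$-isotropic if and only if
$\<g_{zz},g_{zz}\>=0$, and $\psi_g=\re Z$ for $\gamma=g_z$. Conversely, given
$\gamma$ we take $g=2\re\int\gamma\,dz$.
\end{proof}

The second family lives in $\Q^n_c$, which stands for $\Sf^n$ if $c=1$ and for
$\R^n=\{1\}\times\R^n\subset\R^{n+1}$ if $c=0$. Let
$(\sn\tau,\cs\tau)$ be $(\sin\tau,\cos\tau)$ if $c=1$ and $(\tau,1)$ if $c=0$.
Put $\shc x=(\sinh x)/x$, so that $1\leq\shc x\leq\cosh x$. Consider smooth
maps
$$
p\colon\Di\to(0,\infty),\qquad q\colon\Di\to\C^{n-1}\smallsetminus\{0\},
\qquad B\colon\Di\to\mathfrak{so}(n-1,\C)
$$
that solve the system
\begin{equation}\label{sys}
\begin{cases}
q_{\bar z}+\bar Bq=0,\qquad\<q,q\>=0,\\
2B_{\bar z}=[B,\bar B]+\cosh(2cp)(\bar qq^\top-q\bar q^\top),\\
p_{z\bar z}+p\shc(2cp)|q|^2=0.
\end{cases}
\end{equation}
Let $M^3$ be $\Di\times\R/2\pi\mathbb{Z}$ if $c=1$ and $\Di\times\R$ if $c=0$,
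with coordinates $(z,t)$. Set
$$
\tau=t+ip,\qquad\theta=-ip_z,\qquad\lambda=|q||\sn\tau|,\qquad
w=v+iu=-\cs\tau/\sn\tau.
$$
Then $|\sn\tau|\geq p$ and
\begin{equation}\label{w}
u=\frac{p\shc(2cp)}{|\sn\tau|^2},\qquad
\frac{dw}{d\tau}=c+w^2=\frac1{\sn^2\tau},\qquad
c+|w|^2=\frac{\cosh(2cp)}{|\sn\tau|^2}.
\end{equation}

\begin{proposition}\label{local}
A solution of \eqref{sys} determines a minimal immersion
$f\colon M^3\to\Q_c^n$ with induced metric
\begin{equation}\label{metric}
(dt+\theta\,dz+\bar\theta\,d\bar z)^2+2\lambda^2|dz|^2.
\end{equation}
The field $\partial_t$ lies in the relative nullity, and its splitting tensor
has eigenvalues $w$ and $\bar w$. In particular, $\Ce^2+cI$ vanishes nowhere.
Moreover,
\begin{equation}\label{alpha}
\|\alpha_f\|\leq\frac{\sqrt2\,|q_z+Bq|}{p\,|q|^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $k_1=\sn(ip)$, $k_2=\cs(ip)$ and
$$
U=\begin{pmatrix}0&-c\theta&-ck_1q^\top\\ \theta&0&-k_2q^\top\\
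k_1q&k_2q&B\end{pmatrix}.
$$
The form $U\,dz+\bar U\,d\bar z$ takes values in the Lie algebra of the isometry
group of $\Q_c^n$. It satisfies the Maurer-Cartan equation if and only if
$U_{\bar z}+\bar UU$ is real, and only the blocks $(2,1)$, $(3,1)$, $(3,2)$ and
$(3,3)$ need to be checked. We have
$$
(k_1)_{\bar z}=\bar\theta k_2,\quad(k_2)_{\bar z}=-c\bar\theta k_1,\quad
k_1\bar k_2=ip\shc(2cp),\quad c|k_1|^2+|k_2|^2=\cosh(2cp).
$$
By \eqref{sys}, these four blocks are
$$
0,\qquad2\re(\bar\theta k_2q),\qquad-2c\re(\bar\theta k_1q),\qquad
\re\big(\bar BB-\cosh(2cp)\bar qq^\top\big).
$$
Hence there is a map $F$ from $\Di$ to the isometry group with $F_z=FU$. Write
$F=(F_1,F_2,E)$, where $E$ consists of the last $n-1$ columns, and define
$$
f(z,t)=\cs t\,F_1(z)+\sn t\,F_2(z).
$$
The vector field $X=\partial_z-\theta\partial_t$ commutes with $\partial_t$ and
satisfies
\begin{equation}\label{X}
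Xf=\sn\tau\,Eq,\qquad X\tau=2ip_z,\qquad\bar X\tau=0.
\end{equation}
As $Eq$ is null and orthogonal to $f_t$, the map $f$ is an immersion with metric
\eqref{metric}. The equations $f_{tt}=-cf$ and $Xf_t=\cs\tau\,Eq=-wXf$ show that
$\partial_t$ lies in the relative nullity and that $\Ce X=wX$.

Modulo the span of $cF_1$ and $F_2$, which is that of $cf$ and $f_t$, we have
$$
(Eq)_{\bar z}\equiv E(q_{\bar z}+\bar Bq)=0\quad\text{and}\quad
(Eq)_z\equiv E(q_z+Bq).
$$
The first relation gives $\alpha_f(X,\bar X)=0$, so $f$ is minimal. The second
gives $|\alpha_f(X,X)|\leq|\sn\tau||q_z+Bq|$. Since
$\|\alpha_f\|=\sqrt2\,|\alpha_f(X,X)|/\lambda^2$, we obtain \eqref{alpha}.
\end{proof}

\section{The complete case}

Our first two results concern an arbitrary complete submanifold
$f\colon M^3\to\Sf^n$ as in Section~1.

\begin{lemma}\label{pot}
If $w\not\equiv i$ on $M_0$, then $u$ extends to a positive harmonic function on
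$M^3$, and there is a smooth function $\varphi\geq0$ on $M^3$ with
$\Delta\varphi=-2u$. Moreover, the geodesic balls $\mathbb{B}_r$ satisfy
\begin{equation}\label{u2}
\int_{\mathbb{B}_r}u^2\,dV\leq2V(r+1).
\end{equation}
\end{lemma}

\begin{proof}
The function
$$
p=\frac12\log\Big|\frac{w+i}{w-i}\Big|\colon M_0\to(0,\infty]
$$
is well defined, continuous and not identically infinite. Where $w\neq i$ we
may write locally $w=-\cot\tau$, and then $p=\im\tau$. Lemma \ref{split} gives
$\Delta w=0$ and $\<\nabla w,\nabla w\>=(1+w^2)^2$. Since
$d\tau/dw=1/(1+w^2)$, we get $\Delta\tau=-2w$. Thus
$$
\Delta p=-2u\quad\text{wherever}\quad p<\infty.
$$
So $p$ is a positive superharmonic function on $M_0$. As $\A$ has zero capacity,
$p$ extends to a superharmonic function on $M^3$. The extension is lower
semicontinuous, and positive by the minimum principle. Hence it is locally
bounded away from zero. From $u\leq\coth p$ we see that $u$ is locally bounded
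near $\A$. It therefore extends harmonically, and the extension is positive.

Since $p$ is not constant, $M^3$ is not compact. Take an exhaustion by
relatively compact smooth domains $\Omega_j$, and solve $\Delta\varphi_j=-2u$ in
$\Omega_j$ with zero boundary values. The function $p-\varphi_j$ is bounded from
below and superharmonic off $\A$, hence also across $\A$. The minimum principle
gives $0\leq\varphi_j\leq\varphi_{j+1}\leq p$ on $\Omega_j$. By Harnack's
theorem the $\varphi_j$ converge to the desired function $\varphi$.

Finally, $\dv e=-2v$ and \eqref{ric} yield $\dv(ve)=1-u^2-v^2$. For a Lipschitz
function $\eta$ with compact support in $M_0$, it follows that
$$
\int\eta^2u^2=\int\big(\eta^2-\eta^2v^2+2\eta v\,e(\eta)\big)
\leq\int\big(\eta^2+\|\nabla\eta\|^2\big).
$$
Because $\A$ has zero capacity and $u$ is locally bounded, the inequality
between the outer terms holds for any Lipschitz $\eta$ with compact support in
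$M^3$. A linear cutoff between $\mathbb{B}_r$ and $\mathbb{B}_{r+1}$ gives
\eqref{u2}.
\end{proof}

\begin{lemma}\label{global}
If $w\equiv i$ on $M_0$, then $f$ is of Hopf type.
\end{lemma}

\begin{proof}
We may assume that $M^3$ is simply connected. A local unit section $e$ of $\D$
satisfies $\nabla_ee=0$ and $\nabla_Xe=JX$ for $X\perp e$, so it is a Killing
field. By Nomizu's theorem \cite{no}, a Killing field on a connected open subset
of a simply connected analytic Riemannian manifold extends to the whole
manifold. By analyticity, the extension $e$ has unit length, lies in the kernel
of $\alpha_f$, and $J=\nabla e$ is an orthogonal almost complex structure on
$e^\perp$. The map $Z=f-if_*e$ satisfies
\begin{equation}\label{Z}
Z_*e=iZ\quad\text{and}\quad Z_*X=f_*(X-iJX)\quad\text{for }X\perp e.
\end{equation}
The flow $\Phi_t$ of $e$ is complete, and $Z\circ\Phi_t=e^{it}Z$. The group
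generated by $\Phi_{2\pi}$ consists of isometries that preserve the locally
injective map $f$. Hence it acts freely and properly discontinuously. On the
quotient $M'$ the flow induces a free isometric circle action. Its orbit space
$L^2$ is a complete surface, to which $J$ descends.

By \eqref{Z} we have $Z_*JX=iZ_*X$, and for $X\neq0$ the vectors $Z$ and $Z_*X$
span a plane on which $\<\,,\>$ vanishes. So $[Z]$ descends to a null curve
$\Gamma\colon L^2\to\mathbb{CP}^n$, which is isometric for the Fubini-Study
metric. Finally, $Z$ identifies the circle bundles $M'$ and $M_\Gamma$, and
$f=\re Z$.
\end{proof}

We turn to the examples. Let $n\geq4$, $c\in\{0,1\}$, and let $\ep$ satisfy
\eqref{eps}.

\begin{proposition}\label{exist}
System \eqref{sys} has a smooth solution such that
\begin{equation}\label{est}
|q|\asymp W,\quad|q_z+Bq|\leq CW/\delta,\quad3|p_z|\leq p|q|,\quad
C^{-1}e^{-\ell}\leq p\leq Ce^{-\ell/C},
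\end{equation}
and whose associated immersion is substantial.
\end{proposition}

\begin{proof}
For $R>1$, let $\mathcal X$ be the complete metric space of pairs
$(A,h)\in\Bo(\ep W)\times\Bo(W^2)$, with $A$ valued in
$\mathfrak{so}(n-1,\C)$ and $h$ real, such that
$$
\|A\|\leq R\quad\text{and}\quad W^2/R\leq h\leq RW^2.
$$
By Lemmas \ref{T} and \ref{q0}, we can fix $R$ so that
$$
(A_0,h_0)=\big(\tfrac12T(\bar q_0q_0^\top-q_0\bar q_0^\top),\ |q_0|^2\big)
$$
is an interior point of $\mathcal X$. For small $\mu>0$ and
$(A,h)\in\mathcal X$, put
$$
B=\mu^2A,\qquad Q=Q(B),\qquad p=\mu\exp(-\mu^2Kh),
$$
and define
\begin{align*}
\hat A&=\tfrac12T\big(\mu^2[A,\bar A]
+\cosh(2cp)(\bar QQ^\top-Q\bar Q^\top)\big),\\
\hat h&=\mu^2|Th|^2+\shc(2cp)|Q|^2.
\end{align*}
Since $\ep W\leq1/\delta$ and $(\ep W)^2\leq W^2=\ep W/\delta$, the pair
$(\hat A,\hat h)$ is well defined and lies in $\Bo(\ep W)\times\Bo(W^2)$.

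In the next estimates $C$ does not depend on $\mu$, and primes refer to a second
point of $\mathcal X$. Lemma \ref{Q} gives
$$
\|Q-q_0\|\leq C\mu^2\quad\text{and}\quad\|Q-Q'\|\leq C\mu^2\|A-A'\|.
$$
Lemma \ref{K} gives $p\leq C\mu e^{-\mu^2\ell/(2R)}$ and
$$
|p-p'|\leq C\mu\cdot\mu^2(\ell+2)e^{-\mu^2\ell/(2R)}\|h-h'\|
\leq C\mu\|h-h'\|.
$$
It follows that $(\hat A,\hat h)$ is within $C\mu$ of $(A_0,h_0)$, and that
$(A,h)\mapsto(\hat A,\hat h)$ has Lipschitz constant at most $C\mu$. For small
$\mu$ this map is therefore a contraction of $\mathcal X$.

Take its fixed point and set $q=\mu Q$. Then
$$
p_z=-\mu^2p\,Th\quad\text{and}\quad
p_{z\bar z}=p\,(\mu^4|Th|^2-\mu^2h)=-p\shc(2cp)|q|^2.
$$
Thus $(p,q,B)$ is a continuous solution of \eqref{sys} in the sense of
distributions, and it is smooth by elliptic regularity. For small $\mu$ we have
$|Q|\asymp W$ uniformly in $\mu$, so $|p_z|/p\leq C\mu^2W\leq|q|/3$. If
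$\mu^2R\leq1$, then also $p\geq\mu e^{-\ell-2}$.

To estimate $q_z$, fix $z_0$ and write $z=z_0+\delta(z_0)\zeta/4$ with
$|\zeta|<1$. By \eqref{sys}, the functions $q/W(z_0)$ and $\delta(z_0)B$ and
their $\bar\zeta$-derivatives are bounded independently of $z_0$. Hence both are
uniformly H\"older continuous on $|\zeta|\leq1/2$. The Schauder estimate for
$q_{\bar z}=-\bar Bq$ now yields $|q_z(z_0)|\leq CW(z_0)/\delta(z_0)$. This
proves \eqref{est} for each small $\mu$, with constants that depend on $\mu$.

Suppose that the immersion fails to be substantial for a sequence $\mu\to0$.
For each such $\mu$ there is a constant unit vector orthogonal to $cF_1$, $F_2$
and $Eq$. It has the form $Ey$, where $y\colon\Di\to\R^{n-1}$ satisfies
$$
|y|=1,\qquad y_z+By=0,\qquad\<y,Q\>=0.
$$
Since $B\to0$ and $Q\to q_0$ locally uniformly, a subsequence of these maps
converges to a constant real unit vector orthogonal to $q_0$. This contradicts
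Lemma \ref{q0}.
\end{proof}

\begin{lemma}\label{stoch}
Suppose that a solution of \eqref{sys} satisfies $3|p_z|\leq p|q|$ and that
$p\to0$ as $|z|\to1$. Then the metric \eqref{metric} is stochastically complete.
\end{lemma}

\begin{proof}
For this metric
\begin{align*}
\<\nabla\phi,\nabla\chi\>&=\phi_t\chi_t
+\lambda^{-2}(X\phi\,\bar X\chi+\bar X\phi\,X\chi),\\
\Delta\phi&=\lambda^{-2}\big((\lambda^2\phi_t)_t+X\bar X\phi+\bar XX\phi\big).
\end{align*}
From \eqref{sys}, \eqref{w} and \eqref{X} we obtain
$\<\nabla\tau,\nabla\tau\>=1$ and $\Delta\tau=-2w$. Consequently
$$
\Delta t=-2v,\qquad\Delta p=-2u,\qquad\Delta w=0,\qquad
\Delta\log|\sn\tau|=v^2-u^2-c.
$$
Also $Xu=(c+w^2)p_z$, so $\<\nabla p,\nabla u\>=\re(c+w^2)\|\nabla p\|^2$. By
hypothesis,
$$
\|\nabla p\|^2=\frac{2|p_z|^2}{\lambda^2}\leq\frac{2p^2}{9|\sn\tau|^2}
\leq\frac29.
$$
Therefore
$$
\Delta(pu)\leq-2u^2+\frac{4}{9|\sn\tau|^2}\quad\text{and}\quad
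-\Delta\log p\leq\frac{2\shc(2cp)+2/9}{|\sn\tau|^2}.
$$
By the last identity in \eqref{w}, the function
$\Psi_0=pu-\log|\sn\tau|-\frac14\log p$ satisfies
$$
\Delta\Psi_0\leq2c+\frac{1+\shc(2cp)-2\cosh(2cp)}{2|\sn\tau|^2}\leq2c.
$$
If $c=1$ let $\Psi=\Psi_0$. If $c=0$ let $\Psi=\Psi_0+t^2$, and note that
$$
\Delta t^2=2(1+\|\nabla p\|^2)+4t^2/|\tau|^2\leq7.
$$
In both cases $\Delta\Psi\leq7$. Since $pu>0$ and $p\to0$ at the boundary of the
disk, $\Psi$ tends to $+\infty$ at infinity in $M^3$.

We conclude with Khas'minskii's argument. If $\varphi\in C^2(M)$ is bounded from
above, then $\varphi-\Psi/j$ attains its maximum at some point $x_j$. We have
$\varphi(x_j)\to\sup\varphi$ and $\Delta\varphi(x_j)\leq7/j$, so the weak
maximum principle holds.
\end{proof}

\section{The proofs}

We need Grigor'yan's volume test for weighted manifolds; see
\cite[Theorem 11.8 and Section 8.4]{gr}.

\begin{lemma}\label{grig}
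Let $u$ be a smooth positive function on a complete connected manifold, and put
$V_u(r)=\int_{\mathbb{B}_r}u^2dV$ and $\Delta_u=u^{-2}\dv(u^2\nabla\,\cdot\,)$.
If $V_u$ satisfies \eqref{vol} in place of $V$, then $\Delta_u$ is
stochastically complete. In particular, no bounded positive smooth function
$\chi$ satisfies $\Delta_u\chi\geq2\chi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{rigid}]
We may assume that $f$ is not totally geodesic. By Lemma \ref{global} and
Proposition \ref{hopf}, it suffices to show that $w\equiv i$. Under the
Omori-Yau principle this is proved in \cite[Section 5]{dksv}.

Suppose that \eqref{vol} holds and $w\not\equiv i$. Let $u$ and $\varphi$ be
given by Lemma \ref{pot}. Since $u$ is harmonic,
$\Delta_u(\varphi/u)=(\Delta\varphi)/u=-2$. Hence $\chi=e^{-\varphi/u}$
satisfies $0<\chi\leq1$ and $\Delta_u\chi\geq2\chi$. But $V_u$ satisfies
\eqref{vol} because of \eqref{u2}, which contradicts Lemma \ref{grig}.
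\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{euclid}]
We take $c=1$ and $c=0$, respectively.
\medskip

\noindent\emph{Choice of the weight.} There is a smooth positive integrable
function $\kappa$ on $[0,\infty)$ such that
\begin{equation}\label{kappa}
|\kappa'|\leq1/8\quad\text{and}\quad
\lim_{x\to\infty}\kappa(x)G(bx)=\infty\quad\text{for every }b>0.
\end{equation}
Indeed, choose $x_j\geq0$ with $\int_{x_j}^\infty dx/G(x/j)\leq j^{-3}$. Then
$$
\kappa_0(x)=e^{-|x|}+\sum_{j\geq1,\ x_j\leq x}\frac{j}{G(x/j)}
$$
is integrable on $\R$. Its convolution with a smooth probability density
supported in $[0,1]$ is positive, integrable, has bounded derivative, and is at
least $j/G(x/j)$ for $x\geq x_j+1$. A small multiple of it serves as $\kappa$.

Since $\kappa$ is integrable and Lipschitz, it tends to zero. Setting
$\Theta(x)=2\int_x^\infty\kappa$, we get
$\kappa(x)^2=-2\int_x^\infty\kappa\kappa'\leq\Theta(x)/8$. Let $\rho(s)$ solve
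$\rho'=\kappa(\rho)$ with $\rho(0)=0$. As $\kappa$ is positive and bounded,
$\rho$ is defined on $[0,\infty)$ and tends to infinity. Define
$$
\ep=\kappa(\rho)/\sqrt{\Theta(\rho)}.
$$
Then $\ep^2\leq1/8$ and $\ep'/\ep=\kappa'(\rho)+\ep^2$, so \eqref{eps} holds.
From $2\ep^2=-(\log\Theta(\rho))'$ we obtain
\begin{equation}\label{ell}
e^{-2\ell}=\Theta(\rho)/\Theta(0)\to0\quad\text{and}\quad
\ep e^{-\ell}=\kappa(\rho)/\sqrt{\Theta(0)}.
\end{equation}
Let $f\colon M^3\to\Q_c^n$ be the substantial minimal immersion that
Propositions \ref{local} and \ref{exist} provide for this $\ep$.
\medskip

\noindent\emph{Completeness.} By \eqref{est} and \eqref{ell},
$$
\lambda\geq p|q|\geq C^{-1}\rho'(s)/\delta.
$$
Since $|ds|\leq2|dz|/\delta$, it follows from \eqref{metric} that $\rho(s)$ is a
Lipschitz function on $M^3$. So a curve of finite length projects into a compact
subset of $\Di$. By \eqref{metric} the projection has finite Euclidean length,
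and then $t$ has finite variation along the curve. Hence $M^3$ is complete.
Moreover, $p\to0$ as $|z|\to1$ by \eqref{est} and \eqref{ell}, and Lemma
\ref{stoch} finishes the proof of (i).
\medskip

\noindent\emph{Growth.} From \eqref{alpha}, \eqref{est} and \eqref{ell} we have
$$
\|\alpha_f\|\leq\frac{C}{p\,\delta W}\leq\frac{Ce^\ell}{\ep}
\leq\frac{C}{\kappa(\rho)}.
$$
As $\rho$ is Lipschitz, there is $b>0$ with $r\geq b\rho$ wherever $\rho$ is
large. Given $\eta>0$, by \eqref{kappa} there is $\rho_0$ such that
$\|\alpha_f\|\leq\eta G(b\rho)\leq\eta G(r)$ on $\{\rho\geq\rho_0\}$. On
$\{\rho\leq\rho_0\}$ the function $\|\alpha_f\|$ is bounded, while
$G(r)\to\infty$. This proves (ii).
\medskip

\noindent\emph{Local structure.} Being analytic and substantial, $f$ has $\nu=1$
on an open dense subset. There $\partial_t$ spans the relative nullity, and
$\Ce^2+cI\neq0$ by Proposition \ref{local}. For $c=1$, Proposition \ref{hopf}
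now gives (iii). For $c=0$, no open subset is part of a cylinder, since a
cylinder has $\Ce=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The Gauss equation gives $\mathrm{Ric}\geq-\|\alpha_f\|^2$. By Bishop's volume
comparison theorem,
\begin{equation}\label{bishop}
\log(2+V(r))\leq Cr\big(1+\sup\nolimits_{\mathbb{B}_r}\|\alpha_f\|\big)
\quad\text{for }r\geq1.
\end{equation}
In either case, if the integral diverges then \eqref{vol} holds and Theorem
\ref{rigid} applies. If the integral in (a) converges, Theorem \ref{main}
provides a submanifold that obeys the bound and is not of Hopf type.

Suppose that the integral in (b) converges, and define $G_1$ by
$1/G_1(r)=\int_{r/2}^\infty dx/G(x)$. Then $G_1$ is continuous and increasing,
and
$$
\int_0^\infty\frac{dr}{G_1(r)}=\int_0^\infty\frac{2x\,dx}{G(x)}<\infty,
\qquad rG_1(r)\leq2G(r).
$$
By \eqref{bishop}, the submanifold given by Theorem \ref{main} for $G_1$
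satisfies $\log(2+V(r))=o(G(r))$, and it is not of Hopf type.
\end{proof}

\end{document}
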